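\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{hyp}[Th]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}

\title[Delocalization for band or sparse random matrices]{A short proof of eigenvector delocalization for band or sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bX$ be an $N\times N$ Hermitian matrix with independent centered sub-Gaussian entries and norm $(2+o(1))\sqrt W$, for instance a band matrix of width $W$. Benaych-Georges and P\'ech\'e proved that if $L\ll W/\log N$ and $\sqrt{\eta/(1-\eta)}<\ka<1$, then with probability tending to one, no eigenvector whose eigenvalue has modulus at least $2\ka\sqrt W$ carries a fraction $1-\eta$ of its mass on $L$ coordinates. We give a self-contained proof of about one page, which consists in evaluating the quadratic form of $\bX$ at a single random sparse vector. It uses no net and no estimate on norms of submatrices. It also works under the weaker conditions $L\log(eN/L)\ll W$ and $\ka>\eta/(1-\eta)$.
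\end{abstract}

\maketitle

\section{Introduction}

A basic question about a random matrix with $W$ non zero entries per row is how many coordinates are needed to carry most of the mass of an eigenvector. For band matrices of size $N$, Fyodorov and Mirlin \cite{FM} predicted the order $N\wedge W^2$ in the bulk. For block diagonal matrices, $W$ coordinates are enough. The answer thus depends on where the non zero entries are (see the discussion by Shou and van Handel in \cite{SvH}). The main result of Benaych-Georges and P\'ech\'e in \cite{BGP}, their Theorem 2.9, is a lower bound which does not: if the norm is asymptotic to $2\sqrt W$, then eigenvectors whose eigenvalues are not too close to zero need at least of the order of $W/\log N$ coordinates.

The proof in \cite{BGP}, the only one we are aware of, goes through the norms of submatrices. Exponential moments of squares of linear forms give a tail bound for $|\bX\bz|^2$, where $\bz$ is a fixed vector. A net of the sphere turns it into a tail bound for the operator norm, which is then applied to all principal submatrices of size $L$. Finally, a lemma from \cite{BGPheavy} relates the norms of these submatrices to the localized eigenvectors of $\bX$. The first steps can be replaced by other proofs of the norm bound, such as those of \cite[Section 4.4]{V} or \cite{LPC}, but along this route one still has to prove the norm bound, make it uniform over the submatrices, and transfer it to the eigenvectors.

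In this text, we bypass the submatrices. We draw a unit vector $\bz$ with $L$ non zero coordinates at random, independently of $\bX$, and look at the number $\bz^*\bX\bz$ in two ways. Given $\bz$, it is a sum of independent variables, so it reaches the order $\sqrt W$ with probability at most $2e^{-cW}$. Given $\bX$, if there is a localized eigenvector, then $\bz$ has a large overlap with it with probability at least $e^{-O(L\log N)}$, and a one-line positivity argument then forces $\bz^*\bX\bz$ to be of order $\sqrt W$. Comparing these two probabilities proves the theorem, in a slightly stronger form.

Both ideas have antecedents. The positivity argument is the one behind Hoffman's ratio bound for independent sets in graphs (see Haemers \cite{H}), and the theorem is akin to Cioab\u a's observation \cite{C} that an independent set carries at most half of the mass of the Perron vector. Detecting an extreme eigenvalue with a random unit vector goes back at least to Dixon \cite{D}. Averages over the sphere were combined with sub-Gaussian bounds by Guionnet and Husson \cite{GH} to study large deviations, and by Liu, Power and Chen \cite{LPC} to bound operator norms without nets. Our contribution is to apply the two ideas together, directly to the localized eigenvector.

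The theorem is stated in Section \ref{sec:result} and proved in Section \ref{sec:proof}. The two standard computations used there are carried out in the appendix.

\medskip
\noindent{\bf Notation.} Limits are taken as $N\to\infty$, and we write $A\ll B$ for $A=o(B)$. The Euclidean norm of a vector $\bz$ is $|\bz|$ and the operator norm of a matrix $\bX$ is $\|\bX\|$.

\section{Main result}\label{sec:result}

Our three hypotheses are exactly those of \cite[Theorem 2.9]{BGP}.

\begin{hyp}\label{h:indep}
For each $N$, $\bX=(X_{ij})$ is a random Hermitian matrix of size $N$, and the variables $X_{ij}$, $i\le j$, are independent.
\end{hyp}

\begin{hyp}\label{h:norm}
There is a sequence $W=W(N)\to\infty$ such that $\|\bX\|/(2\sqrt W)$ tends to $1$ in probability.
\end{hyp}

\begin{hyp}\label{h:tail}
There is a constant $C>0$ such that for all $N,i,j$ and all integers $k\ge1$,
$$\E X_{ij}=0,\qquad \E|X_{ij}|^k\le (Ck)^{k/2}.$$
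\end{hyp}

Following Erd\H os, Schlein and Yau \cite{ESY}, we call a unit vector $\bv\in\C^N$ \emph{$(L,\eta)$-localized} when $\sum_{j\in S}|v_j|^2\ge1-\eta$ for some set $S$ of $L$ indices.

\begin{Th}\label{main}
Assume Hypotheses \ref{h:indep}, \ref{h:norm} and \ref{h:tail}. Let $\eta\in(0,1/2)$ and $\ka\in(\frac{\eta}{1-\eta},1)$ be fixed, and let $L=L(N)\in\{1,\ldots,N\}$ satisfy
\begin{equation}\label{condL}
L\log(eN/L)\ll W.
\end{equation}
Then the probability that $\bX$ has an $(L,\eta)$-localized eigenvector whose eigenvalue has modulus at least $2\ka\sqrt W$ tends to zero.
\end{Th}

\begin{rmk}
This contains \cite[Theorem 2.9]{BGP}, where it is assumed that $L\ll W/\log N$ and $\sqrt{\eta/(1-\eta)}<\ka<1$. Indeed, the first condition implies \eqref{condL}, and $\eta/(1-\eta)$, which lies in $(0,1)$, is less than its square root.
\end{rmk}

\begin{rmk}
The proof gives an explicit bound, \eqref{final} below, which holds for each $N$. It therefore also covers parameters $\eta$ and $\ka$ that tend to zero slowly enough: if $\eta\le\ka/4$, one can take $\eps=\ka/8$ there.
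\end{rmk}

\begin{rmk}
The value $\eta=1/2$ cannot be allowed. If the $X_{1j}=X_{j1}$, $j\ge2$, are independent uniform signs and all other entries vanish, then the hypotheses hold with $W=(N-1)/4$ and the top eigenvector is $(1,1/2)$-localized. Nor can \eqref{condL} be relaxed to $L\log(eN/L)=O(W)$: take a diagonal matrix with independent standard real Gaussian entries, $W=(\log N)/2$ and $L=1$.
\end{rmk}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We need Hoeffding's inequality and the measure of a spherical cap, in the following forms. Both are proved in the appendix.

\begin{lem}\label{tail}
Under Hypotheses \ref{h:indep} and \ref{h:tail}, for any deterministic unit vector $\bz\in\C^N$ and any $s>0$,
$$\p(|\bz^*\bX\bz|\ge s)\le 2e^{-s^2/(64C)}.$$
\end{lem}

\begin{lem}\label{cap}
If $\bz$ is uniform on the unit sphere of $\C^L$, then for any unit vector $\bu\in\C^L$ and any $\eps\in(0,1)$,
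$$\p(|\bu^*\bz|^2\ge1-\eps)=\eps^{L-1}.$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound on $\ka$ means that $(1+\ka)(1-\eta)>1$, so we can fix $\eps\in(0,1)$ such that
\begin{equation}\label{eps}
(1+\ka)(1-\eta)(1-\eps)\ge1+2\eps.
\end{equation}
Set $\bH:=\bX/(2\sqrt W)$. Let $B$ be the event that $\|\bH\|\le1+\eps$ and that $\bH$ has an $(L,\eta)$-localized eigenvector with an eigenvalue of modulus at least $\ka$. By Hypothesis \ref{h:norm}, it suffices to show that $\p(B)\to0$.

Independently of $\bX$, pick a set of $L$ indices uniformly at random, and then pick $\bz$ uniformly among the unit vectors of $\C^N$ supported in this set.

Fix a realization of $\bX$ for which $B$ holds, and let $\bv$, $\mu$ and $S$ be a corresponding unit eigenvector, eigenvalue of $\bH$ and set of indices. The matrix $(1+\eps)\bI+\operatorname{sign}(\mu)\bH$ is positive semidefinite, and $\bv$ is an eigenvector of it with eigenvalue at least $1+\ka$. Expanding its quadratic form in an orthonormal eigenbasis containing $\bv$ and keeping only the term of $\bv$, we get
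\begin{equation}\label{pos}
1+\eps+|\bz^*\bH\bz|\ \ge\ (1+\ka)\,|\bv^*\bz|^2 .
\end{equation}
The random set equals $S$ with probability $\binom NL^{-1}$. Given that it does, Lemma \ref{cap}, applied to the normalized restriction of $\bv$ to $S$, shows that $|\bv^*\bz|^2\ge(1-\eta)(1-\eps)$ with probability at least $\eps^{L-1}$. In that case, \eqref{eps} and \eqref{pos} give $|\bz^*\bH\bz|\ge\eps$.

Integrating over $\bX$ gives the first inequality below, and Lemma \ref{tail}, applied conditionally on $\bz$ with $s=2\eps\sqrt W$, gives the second:
$$\binom NL^{-1}\eps^{L-1}\,\p(B)\ \le\ \p(|\bz^*\bH\bz|\ge\eps)\ \le\ 2e^{-\eps^2W/(16C)}.$$
Since $\binom NL\le(eN/L)^L$, it follows that
\begin{equation}\label{final}
\p(B)\le 2\exp\Big(L\log\frac{eN}{L}+L\log\frac1\eps-\frac{\eps^2W}{16C}\Big).
\end{equation}
This tends to zero, because $L\le L\log(eN/L)\ll W$.
\end{proof}

\section{Appendix: technical results}

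Both computations are classical (for the first one, compare \cite[Sections 2.5 and 2.6]{V}).

\begin{proof}[Proof of Lemma \ref{tail}]
For $a\in\C$, let $Y:=\operatorname{Re}(aX_{ij})$ and let $Y'$ be an independent copy of $Y$. As $\E e^{-Y'}\ge1$ and $Y-Y'$ is symmetric,
$$\E e^{Y}\le\E\cosh(Y-Y')\le1+\sum_{k\ge1}\frac{(2|a|)^{2k}(2Ck)^k}{(2k)!}\le e^{8C|a|^2},$$
where we used $\E(Y-Y')^{2k}\le2^{2k}\E Y^{2k}$, Hypothesis \ref{h:tail} and $(2k)!\ge k^kk!$.

Now $\bz^*\bX\bz=\sum_{i\le j}\operatorname{Re}(a_{ij}X_{ij})$, with $a_{ii}=|z_i|^2$ and $a_{ij}=2\overline{z_i}z_j$ for $i<j$. The terms are independent and $\sum_{i\le j}|a_{ij}|^2\le2|\bz|^4=2$, so $\E e^{r\bz^*\bX\bz}\le e^{16Cr^2}$ for all $r\in\R$. Markov's inequality with $r=\pm s/(32C)$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cap}]
By unitary invariance, we may take for $\bu$ the first basis vector. Write $\bz=\bg/|\bg|$ with $\bg$ a standard complex Gaussian vector, so that the $\xi_i:=|g_i|^2$ are independent exponential variables of mean one. The event in question is $\{\xi_1\ge(\eps^{-1}-1)(\xi_2+\cdots+\xi_L)\}$. Integrating first over $\xi_1$, we see that its probability is $\prod_{i=2}^L\E e^{-(\eps^{-1}-1)\xi_i}=\eps^{L-1}$.
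\end{proof}

\begin{thebibliography}{11}

\bibitem{BGP} F. Benaych-Georges, S. P\'ech\'e, \emph{Largest eigenvalues and eigenvectors of band or sparse random matrices}, Electron. Commun. Probab. 19 (2014), no. 4, 1--9. arXiv:1309.4922.

\bibitem{BGPheavy} F. Benaych-Georges, S. P\'ech\'e, \emph{Localization and delocalization for heavy tailed band matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. 50 (2014), no. 4, 1385--1403.

\bibitem{C} S. M. Cioab\u a, \emph{A necessary and sufficient eigenvector condition for a connected graph to be bipartite}, Electron. J. Linear Algebra 20 (2010), 351--353.

\bibitem{D} J. D. Dixon, \emph{Estimating extremal eigenvalues and condition numbers of matrices}, SIAM J. Numer. Anal. 20 (1983), 812--814.

\bibitem{ESY} L. Erd\H os, B. Schlein, H.-T. Yau, \emph{Semicircle law on short scales and delocalization of eigenvectors for Wigner random matrices}, Ann. Probab. 37 (2009), no. 3, 815--852.

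\bibitem{FM} Y. V. Fyodorov, A. D. Mirlin, \emph{Scaling properties of localization in random band matrices: a $\sigma$-model approach}, Phys. Rev. Lett. 67 (1991), no. 18, 2405--2409.

\bibitem{GH} A. Guionnet, J. Husson, \emph{Large deviations for the largest eigenvalue of Rademacher matrices}, Ann. Probab. 48 (2020), no. 3, 1436--1465.

\bibitem{H} W. H. Haemers, \emph{Hoffman's ratio bound}, Linear Algebra Appl. 617 (2021), 215--219.

\bibitem{LPC} Z. Liu, S. Power, Y. Chen, \emph{A new proof of sub-Gaussian norm concentration inequality}, arXiv:2503.14347.

\bibitem{SvH} L. Shou, R. van Handel, \emph{A localization-delocalization transition for nonhomogeneous random matrices}, arXiv:2307.16011.

\bibitem{V} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
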